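\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{hyp}[theor]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\med}{med}
\newcommand{\step}[2]{\par\medskip\noindent\textit{Step} #1. #2\par\nopagebreak\noindent\ignorespaces}

\title{Sharp tails of correctors for log-normal coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
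Consider the operator $-\nabla\cdot e^G\nabla$, where $G$ is a stationary Gaussian field. For integrable covariance, Clozeau, Gloria, and Qi bounded the growth of the correctors up to a random constant with log-normal tails. We show that in dimensions $d\ge2$ the tails are in fact at least stretched exponential, we extend the bounds to every algebraic decay of the covariance, and we identify the optimal rate for the corrector. For a covariance decaying like $|x|^{-\beta}$, it is $\exp(-ct\log^2t)$ if $\beta>1$ and $\exp(-ct^\beta)$ if $\beta\le1$. The flux corrector satisfies the same bound for $d=2$, but not for $d\ge3$.

\medskip\noindent
MSC: 35R60, 35B27, 35B65, 60G15, 60F10

\noindent
Keywords: stochastic homogenization, log-normal coefficients, correctors, Gaussian isoperimetry
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Main results}

\subsection{Log-normal coefficients and stochastic integrability}

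A bound on the correctors of a random elliptic operator has two parts: a growth rate in space, and a tail estimate for the random prefactor. For uniformly elliptic functions of a Gaussian field, Gloria, Neukamm, and Otto \cite{GNO1,GNO2} obtained the growth rates for every algebraic decay of the covariance, with stretched exponential tails. The log-normal coefficient $a=e^G$, a common model of permeability, is not uniformly elliptic. It was treated by Clozeau, Gloria, and Qi \cite{CGQ} with a method that requires the covariance of $G$ to be integrable. Their Theorem~1.8 gives the same growth as in the uniformly elliptic case, with a prefactor $C_x$ such that
\begin{equation}\label{old}
\E\big[\exp\big(\tfrac1C\log^2(1+C_x)\big)\big]\le2 .
\end{equation}
This is the integrability of $a$ itself, and it is optimal for $d=1$ \cite{GQ1}. In the recent work \cite[Section~1.1]{GQ2}, log-normal integrability is recorded as the state of the art for this model, and is expected to be optimal.

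Among the other results on degenerate coefficients, we use the qualitative theory of Bella, Fehrman, and Otto \cite{BFO}; see \cite{BK} for a quantitative version. The coarse-graining theory \cite{AK,AKL} gives algebraic rates for very general coefficients above a random scale, whose tail is limited by that of a scale of ellipticity. On percolation clusters, stretched exponential bounds are proved in \cite{AD,Dario}.

We show that \eqref{old} is far from optimal when $d\ge2$. Heuristically, an isolated extreme value of $a$ is screened by its surroundings, and the corrector can only vary by $t$ if the medium is atypical along a set of length $t$. For weak correlations, the cheapest such defect is a wire of length $t$ whose conductivity is a power of $t$. Its Gaussian cost is $t\log^2t$. For strong correlations, it is cheaper to shift $G$ by a quantity of order one on a whole ball of radius $t$.

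We work throughout under the following assumption.

\begin{hyp}\label{hyp}
Let $d\ge2$ and $a=e^G$, where $G$ is a centered stationary Gaussian field on $\R^d$. Its covariance function satisfies $\Cc(0)-\Cc(x)\lesssim|x|^{2\gamma}$ for some $0<\gamma<\frac12$, and one of the two conditions
\[
\mathrm{(A)}\quad \Cc\in L^1(\R^d),\qquad\qquad
\mathrm{(B)}\quad |\Cc(x)|\lesssim(1+|x|)^{-\beta}\ \text{ for some }\beta>0 .
\]
\end{hyp}

Case (A) is the hypothesis of \cite{CGQ}. With $\alpha:=\frac{2\gamma}{d-1+2\gamma}$, we define
\[
I(t):=\begin{cases}t^\alpha\log^2(2+t)&\text{(A)},\\ t\log^2(2+t)&\text{(B)},\ \beta>1,\\ t^\beta&\text{(B)},\ \beta\le1,\end{cases}
\qquad
\pi(r):=\begin{cases}r^d&\text{(A), or (B)},\ \beta>d,\\ r^d/(1+\log r)&\text{(B)},\ \beta=d,\\ r^\beta&\text{(B)},\ \beta<d,\end{cases}
\]
so that $\fint_{B_{2r}}|\Cc|\lesssim1/\pi(r)$ and $I(r)\lesssim\min\{\pi(r),r^2\}$ for $r\ge1$. The growth rate is
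\[
\mu(r):=\Big(\int_1^{r+2}\frac{t\,dt}{\pi(t)}\Big)^{\frac12}.
\]
In case (A), $\mu(r)$ is of order $\log^{1/2}(2+r)$ for $d=2$ and of order $1$ for $d\ge3$, as in \cite{CGQ}. In case (B), it is the rate found in \cite{GNO2} for uniformly elliptic coefficients. For instance, $\mu(r)\sim(1+r)^{1-\beta/2}$ if $\beta<2$.

\subsection{Bounds on correctors}

Since $\Cc$ vanishes at infinity, $G$ is ergodic. By \cite[Lemma~1]{BFO}, there are correctors $\phi_i$ and flux correctors $\sigma_{ikl}=-\sigma_{ilk}$, with stationary centered gradients, such that $u_i:=x_i+\phi_i$ and $q_i:=a\nabla u_i$ satisfy $\E[a|\nabla u_i|^2]<\infty$ and
\begin{equation}\label{corr}
\nabla\cdot q_i=0,\qquad q_i=\bar ae_i+\nabla\cdot\sigma_i,\qquad-\Delta\sigma_{ikl}=\partial_kq_{il}-\partial_lq_{ik}.
\end{equation}
The divergence acts on the last index, and $\bar a_{ik}=\E[q_i\cdot\nabla u_k]$ is symmetric and positive definite. For $\xi\in\R^d$ we write $u_\xi:=\xi_iu_i$, and likewise $\phi_\xi$ and $q_\xi$. As $a$ is locally H\"older continuous, $\Phi:=(\phi,\sigma)$ is of class $C^1$. We normalize it by $\Phi(0)=0$.

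\begin{theor}[Tails of correctors]\label{th:main}
There is $C<\infty$ such that for all $x\in\R^d$ and $t>0$,
\begin{equation}\label{main}
\Pm\Big[\sup_{B_1(x)}|\phi|\ge t\Big]\le C\exp\Big(-\frac1C\min\Big\{\frac{t^2}{\mu(|x|)^2},\,I(t)\Big\}\Big).
\end{equation}
If $d=2$, the same bound holds for $\sigma$. If $d\ge3$, it holds for $\sigma$ with $I(t)$ replaced by $t^\nu$, for some $\nu>0$.
\end{theor}

Since $\mu\gtrsim1$ and $R^2/\mu(R)^2\gtrsim I(R)$ for $R\ge1$, we deduce the following, using a union bound for the second statement.

\begin{cor}
The constant $C_x:=\mu(|x|)^{-1}\sup_{B_1(x)}|\phi|$ satisfies $\E[\exp(\frac1CI(C_x))]\le2$, uniformly in $x$. Moreover, for all $\delta>0$ and $R\ge1$,
\begin{equation}\label{LD}
\Pm\Big[\sup_{B_R}|\phi|\ge\delta R\Big]\le C_\delta\,e^{-I(R)/C_\delta}.
\end{equation}
\end{cor}

The log-normal bound of \cite[Theorem~3.1]{CGQ} on averages of corrector gradients improves as well.

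\begin{theor}[Averages of corrector gradients]\label{th:av}
In case \textup{(A)}, there are $\nu>0$ and $C<\infty$ such that for all compactly supported $g\in L^2(\R^d)^d$ with $\|g\|_{L^2}=1$,
\[
\E\Big[\exp\Big(\frac1C\Big|\int_{\R^d}g\cdot(\nabla\phi,\nabla\sigma)\Big|^\nu\Big)\Big]\le2 .
\]
\end{theor}

\subsection{Large-scale regularity}

In \cite[Theorem~1.9 and Proposition~1.10]{CGQ}, the mean-value property is proved above a radius with the integrability \eqref{old}. We obtain the rate $I$ here too.

\begin{theor}[Mean-value property]\label{th:mv}
For all $T\ge2$, the following holds with probability at least $1-Ce^{-I(T)/C}$. If $T\le r\le R$ and $\nabla\cdot a\nabla v=0$ in $B_R$, then
\[
\fint_{B_r}a|\nabla v|^2\le C\fint_{B_R}a|\nabla v|^2 .
\]
\end{theor}

These three theorems are proved in Section~\ref{sec:corr}.

\subsection{Optimality}

\begin{theor}[Lower bounds]\label{th:low}
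\leavevmode
\begin{enumerate}
\item[(i)] Assume \textup{(A)}, or \textup{(B)} with $\beta>1$, and let $\Cc\not\equiv0$. There is a unit vector $e$ such that $\Pm[|\phi_e(Re)|\ge R/2]\ge e^{-CR\log^2R}$ for large $R$.
\item[(ii)] Let $0<\gamma<\frac12$, and let $\tilde I$ be a function with $\tilde I(t)/(t^\alpha\log^2t)\to\infty$. For some covariance in case \textup{(A)} with this $\gamma$, we have $\Pm[|\phi_1(Re_1)|\ge R/2]\ge e^{-\tilde I(R)}$ along a sequence $R\to\infty$.
\item[(iii)] Let $\Cc(x)=(1+|x|^2)^{-\beta/2}$ with $\beta\le1$. There is $\delta>0$ such that $\Pm[\sup_{B_R}|\phi|\ge\delta R]\ge e^{-CR^\beta}$ for large $R$.
\item[(iv)] Let $d\ge3$, and let $\Cc\not\equiv0$ be non-negative and compactly supported. For all $\e>0$, we have $\Pm[\sup_{B_{2R}}|\sigma|\ge R^{2-\e}]\ge e^{-CR\log^2R}$ for large $R$.
\end{enumerate}
\end{theor}

This is proved in Section~\ref{sec:low}. Each of the three rates in \eqref{LD} is thus optimal. For $\beta>1$, \eqref{main} is attained, logarithm included, by every non-trivial field. By (iv), the exponent $\nu$ in Theorem~\ref{th:main} cannot exceed $\frac12$ in general, so \eqref{main} is false for $\sigma$ when $d\ge3$. We do not determine the best $\nu$ in Theorems~\ref{th:main} and~\ref{th:av}, and we do not claim that Theorem~\ref{th:mv} is sharp.

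\subsection{Method and notation}

We do not differentiate the correctors with respect to $G$. Instead, we write an atypical realization as a typical one plus a Cameron--Martin shift $h$, and we compare the two correctors deterministically. The set where $h$ is too large is covered by balls of small total radius (Section~\ref{sec:CM}), and these balls can be cut out whatever the coefficient is inside them (Section~\ref{sec:det}).

Several ingredients are borrowed. Borell's inequality is combined with deterministic shift estimates in rough path theory \cite{FO,CLL}. The cost of a high path of a Gaussian field, and the threshold $\beta=1$, appear in \cite{AMS,MS}. The growth of balls is due to Jerrard \cite{Jer} and Sandier \cite{San}, and the selection of good spheres is in the spirit of \cite{BS}. Identity \eqref{ident} is a finite-difference form of the sensitivity formula for the homogenization commutator \cite{DGO}. We also use Moser's iteration as in \cite{Tru}, the excess decay scheme of \cite{AL,AS,GNO1}, and the Meyers estimates of \cite{CGQ}.

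Constants may depend on $d$, $\Cc$, and the exponents that have been fixed. We write $\|f\|_{m,R}:=(\fint_{B_R}|f|^m)^{1/m}$, and $K_R:=R^{-d}K(\cdot/R)$ for a kernel $K$. We fix a radial $\eta\in C_c^\infty(B_1)$ with $\eta\ge0$ and $\int\eta=1$. The class $\mathcal G_R$ consists of the fields $g\in C_c^1(B_R)^d$ with $|g|+R|\nabla g|\le R^{-d}$. Sums over radii are dyadic. Finally,
\[
Y:=a+a^{-1},\qquad Z:=Y\Big(1+\sum_i|\nabla u_i|\Big),\qquad\Xi_\xi:=q_\xi-\bar a\nabla u_\xi .
\]
A tilde marks objects associated with the realization $\tilde G=G+h$. Both $G$ and $\tilde G$ are always taken in a fixed set of full measure on which the almost sure statements that we use hold.

\section{Cameron--Martin shifts}\label{sec:CM}

\subsection{Gaussian tools}

We view $G$ as a random element of $C(\R^d)$ and denote by $H$ its Cameron--Martin space; see \cite{Bog} for background. Elements of $H$ are $\gamma$-H\"older continuous and vanish at infinity. For a compactly supported signed measure $\rho$, we have $\Cc*\rho\in H$ and $\langle h,\Cc*\rho\rangle_H=\int h\,d\rho$. Hence, for every positive measure $\rho$,
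\begin{equation}\label{dual}
\Big(\int|h|\,d\rho\Big)^2\le\|h\|_H^2\iint|\Cc(x-y)|\,d\rho(x)d\rho(y).
\end{equation}
Choosing a Dirac mass, and then $d\rho=|h|\one_{B_R}dx$ together with Young's inequality, we get
\begin{equation}\label{hL2}
\sup|h|\lesssim\|h\|_H,\qquad\|h\|_{2,R}^2\lesssim\|h\|_H^2/\pi(R)\quad\text{for }R\ge1 .
\end{equation}
The Cameron--Martin formula and the Cauchy--Schwarz inequality give, for every event $A$,
\begin{equation}\label{CM}
\Pm[G+h\in A]^2\le e^{\|h\|_H^2}\,\Pm[G\in A].
\end{equation}
Borell's inequality \cite{Bor} states that $A+\{\|h\|_H\le r\}$ has inner probability at least $\mathcal N(\mathcal N^{-1}(\Pm[A])+r)$, where $\mathcal N$ is the standard normal distribution function. We use it as follows.

\begin{lem}\label{lem:borell}
Let $F$ be a random variable with median $\med F$, let $\Pm[A]\ge\frac34$, and let $p>0$. For every $\tilde G$ outside an event of probability at most $4e^{-p/4}$, there is $G\in A$ with
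\[
\|\tilde G-G\|_H^2\le p\qquad\text{and}\qquad|F(\tilde G)-\med F|\le|F(\tilde G)-F(G)| .
\]
\end{lem}

\begin{proof}
We may assume $p\ge1$. Both sets $A_\pm:=A\cap\{\pm(F-\med F)\ge0\}$ have probability at least $\frac14\ge\mathcal N(-1)$. Each set $A_\pm+\{\|h\|_H^2\le p\}$ thus has inner probability at least $\mathcal N(\sqrt p-1)\ge1-2e^{-p/4}$. For $\tilde G$ in both, take $G\in A_-$ if $F(\tilde G)\ge\med F$, and $G\in A_+$ otherwise.
\end{proof}

We shall also need the length $\ell:=(1+[G]_{C^{\gamma/2}(B_2)})^{-2/\gamma}$, below which $a$ is uniformly elliptic and H\"older continuous up to a constant factor. By the theorems of Kolmogorov and Fernique, $\Pm[\ell^{-1}>t^{2/\gamma}]\le Ce^{-t^2/C}$. If $x\in B_1$ and $v$ is $a$-harmonic in $B_r(y)\subset B_\ell(x)$, Schauder theory gives
\begin{equation}\label{schauder}
|\nabla v(y)|\lesssim r^{-1}\osc_{B_r(y)}v,\qquad a(x)|\nabla v(y)|^2\lesssim\fint_{B_r(y)}a|\nabla v|^2 .
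\end{equation}

\subsection{The set where a shift is large}

The following lemma is the origin of the rate $I$.

\begin{lem}\label{lem:cover}
For all $Q\ge1$ there is $c_Q\in(0,1)$ with the following property. If $T\ge2$ and $\|h\|_H^2\le c_QI(T)$, there is a finite union $S$ of closed balls, whose radii have sum at most $T$, such that
\[
\int_{\{|h|\ge1\}\setminus S}e^{Q|h|}\lesssim T^d .
\]
\end{lem}

\begin{proof}
For $k\in\{1,2,4,\dots\}$, set $r_k:=Te^{-3Qk}$ and $\varphi_k(r):=\min\{r,r^dr_k^{1-d}\}$. The set $\{|h|\ge k\}$ is compact, and empty for large $k$. Let $\mathcal H_k$ be the infimum of $\sum_B\varphi_k(r_B)$ over its covers by open balls $B$ of radii $r_B$.

\step1{Reduction to a potential estimate.}
It suffices to prove $\sum_k\mathcal H_k<T$. Indeed, choose finite covers of total cost at most $T$, and let $S$ collect, for all $k$, the closures of the balls of the $k$-th cover with $r_B\ge r_k$. The other balls of the $k$-th cover have total volume $\lesssim r_k^{d-1}T\le T^de^{-3Qk}$. Since $e^{Q|h|}\le e^{2Qk}$ on $\{k\le|h|<2k\}$, the claim follows by summing over $k$.

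By Frostman's lemma \cite[Section~II, Theorem~1]{Car}, there is a measure $\rho_k$ on $\{|h|\ge k\}$ of mass $M_k:=\min\{c_d\mathcal H_k,T\}$ such that $\rho_k(B_r(x))\le\varphi_k(r)$ for all balls. By \eqref{dual},
\begin{equation}\label{mass}
k^2M_k\le c_QI(T)V_k,\qquad V_k:=\sup_x\int|\Cc(x-y)|\,d\rho_k(y).
\end{equation}
We show that $\sum_kM_k\lesssim_Qc_QT$, which suffices once $c_Q$ is small.

\step2{Potential estimates.}
In case (B), the layer-cake formula gives
\[
V_k\lesssim\int_0^\infty\min\{\varphi_k(r),M_k\}(1+r)^{-1-\beta}dr .
\]
Thus $V_k\lesssim M_k^{1-\beta}$ if $\beta<1$, and $V_k\lesssim1+\log(T/r_k)\lesssim Qk$ if $\beta=1$. In the remaining cases we claim that, for some $\e>0$,
\begin{equation}\label{pot}
V_k\lesssim\min\{M_k^{1-\alpha},r_k^{-\e}\},
\end{equation}
where $\alpha$ is to be read as $1$ in case (B). For $\beta>1$, this follows from $\varphi_k(r)\le r\min\{1,(r/r_k)^\e\}$ with $\e<\min\{1,\beta-1\}$.

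In case (A), $\rho_k$ has density $\lesssim r_k^{1-d}$, which gives the second bound in \eqref{pot}. For the first, note that the spectral measure satisfies $\hat\Cc(\{|\xi|>1/r\})\lesssim\fint_{B_r}(\Cc(0)-\Cc)\lesssim r^{2\gamma}$. As $2\gamma<1$, this yields
\[
|\Cc(x+y)-\Cc(x)|\le\int\min\{2,|\xi||y|\}\,d\hat\Cc(\xi)\lesssim|y|^{2\gamma}.
\]
So $|\Cc|>t/2$ within distance $r:=ct^{1/(2\gamma)}$ of $\{|\Cc|>t\}$. Since $\Cc\in L^1$, a maximal $r$-separated subset of $\{|\Cc|>t\}$ has $\lesssim t^{-1}r^{-d}$ points. Therefore $\rho_k(\{|\Cc(x-\cdot)|>t\})\lesssim t^{-1}r^{1-d}\sim t^{-1/\alpha}$, and $V_k\lesssim\int_0^\infty\min\{M_k,t^{-1/\alpha}\}dt\lesssim M_k^{1-\alpha}$.

\step3{Summation.}
If $\beta\le1$, Step~2 and \eqref{mass} give $M_k\lesssim_Qc_QT/k$, which is summable over dyadic $k$. In the other cases we distinguish two ranges. If $6Qk\le\log T$, then $r_k\ge\sqrt T$, so that $M_k\lesssim c_QI(T)T^{-\e/2}k^{-2}\lesssim c_QTk^{-2}$. If $6Qk>\log T$, the first bound in \eqref{pot} gives $M_k\lesssim c_QT(k^{-1}\log T)^{2/\alpha}$. In both ranges the sum is $\lesssim_Qc_QT$.
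\end{proof}

\section{Deterministic estimates}\label{sec:det}

Fix $n>2d$ and define $s$ by $\frac1s=\frac12+\frac1n$. The H\"older and Sobolev conjugates of $s$ satisfy $s<2<s'<s^*<\infty$. In this section, $S$ is any finite union of closed balls whose radii have sum at most $T$. We allow $S=\emptyset$ and $T=0$.

\subsection{Cutting out a set of small total radius}

\begin{lem}\label{lem:cut}
There is a finite family $\mathcal D$ of disjoint closed balls, with sum of radii at most $2T$ and union $U\supset S$, with the following property. Let $D\in\mathcal D$, let $v$ be Lipschitz, and let $J$ be continuous and divergence-free near $D$. Then there are a Lipschitz function $\hat v$ and a divergence-free field $\hat J\in L^2_{\rm loc}$, equal to $v$ and $J$ outside $D$, such that $|\hat v-v|\le\osc_Dv$ and
\begin{equation}\label{cut}
\int_D|\nabla\hat v|^s+|\hat J|^s\lesssim\int_{D\setminus S}|\nabla v|^s+|J|^s,\qquad\int_D\nabla\hat v\cdot\hat J=\int_D\nabla v\cdot J .
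\end{equation}
\end{lem}

\begin{proof}
Two intersecting closed balls lie in a ball whose radius is the sum of their radii. Merge the balls of $S$ in this way until they are disjoint. Then let all radii grow according to $\dot r=r$, with fixed centers, and merge again whenever balls touch. This defines families $\mathcal D_t$ of disjoint balls with increasing unions and total radius at most $e^tT$. Set $\mathcal D:=\mathcal D_{\log2}$.

Let $f:=|\nabla v|^s+|J|^s$. The annuli swept between the finitely many merging times are disjoint and avoid $S$, so that
\[
\int_0^{\log2}\sum_{B\in\mathcal D_t,\,B\subset D}r_B\int_{\partial B}f\;dt\le\int_{D\setminus S}f .
\]
Choose $t$ such that the sum is at most $2\int_{D\setminus S}f$ and $v$ is differentiable almost everywhere on these spheres. In each of these balls $B=B_r(z)$, define
\[
\hat v(z+\lambda y):=\lambda v(z+y)+(1-\lambda)\fint_{\partial B}v\qquad(|y|=r,\ 0\le\lambda\le1),
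\]
and let $\hat J$ be the harmonic gradient with the same normal component as $J$ on $\partial B$. It exists because $J$ has zero flux through $\partial B$. Poincar\'e's inequality on the sphere, which requires $d\ge2$, and the $W^{1,s}$ estimate for the Neumann problem give $\int_B|\nabla\hat v|^s+|\hat J|^s\lesssim r\int_{\partial B}f$. This proves the inequality in \eqref{cut}. The identity follows by integrating by parts in each $B$, and the bound on $\hat v-v$ is clear.
\end{proof}

\subsection{Comparison at one scale}

Let $h\in H$ and $\tilde a=ae^h$. Set $\psi:=\one_U+(e^{|h|}-1)\one_{S^c}$ and
\[
\Lambda(R):=\|Y(1+\psi)\|_{\frac n2,R},\qquad\theta(R):=\|\psi Z\|_{s',R},\qquad\omega(R):=\frac1R\Big\|\Phi-\fint_{B_R}\Phi\Big\|_{s',R}.
\]
These measure the ellipticity of $\tilde a$ outside $S$, the size of the perturbation, and the sublinearity of the correctors of $a$. By \cite[Lemma~2]{BFO}, $\omega(R)\to0$ almost surely.

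Let $v$ be $\tilde a$-harmonic in $B_{2L}$, with $L\ge8T$. Apply Lemma~\ref{lem:cut} to $v$ and $J:=\tilde a\nabla v$ in all the balls of $\mathcal D$ that meet $\overline{B_L}$; these lie in $B_{2L}$. For $\xi\in\R^d$, set
\[
w:=\hat v-u_\xi,\quad j:=\hat J-q_\xi,\quad E_\xi(R):=\big\||\nabla w|+|j|\big\|_{s,R},\quad W_\xi(R):=\frac1R\inf_c\|w-c\|_{s',R}.
\]
By the Poincar\'e--Sobolev inequality, $W_\xi(R)\lesssim E_\xi(R)$.

\begin{lem}\label{lem:one}
For $8T\le R\le L/2$, we have the Caccioppoli inequalities
\begin{gather}
E_\xi(R)\lesssim\Lambda(2R)\big(W_\xi(2R)+|\xi|\theta(2R)\big),\label{cacc}\\
\fint_{B_R}\tilde a|\nabla v|^2\lesssim\Lambda(2R)W_0(2R)^2,\qquad E_0(R)^2\lesssim\Lambda(2R)\fint_{B_{2R}}\tilde a|\nabla v|^2.\label{cacc0}
\end{gather}
For $R\le L$ and $g\in\mathcal G_R$,
\begin{equation}\label{comm}
\Big|\int g\cdot(j-\bar a\nabla w)-\int_{U^c}(e^h-1)g_i\,q_i\cdot\nabla u_\xi\Big|\lesssim\big(\theta(R)+\omega(R)\big)E_\xi(R),
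\end{equation}
and the second integral is $O(|\xi|\theta(R)\|Z\|_{s,R})$. For $8T\le R\le L/4$,
\begin{equation}\label{moser}
\osc_{B_R}v\lesssim\Lambda(4R)^C\,R\,W_0(4R).
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal R:=\{r>0:\partial B_r\cap U=\emptyset\}$. Its complement has measure at most $4T$. A radial Lipschitz function whose radial derivative vanishes outside $\mathcal R$ is constant on each ball of $\mathcal D$.

\step1{Proof of \eqref{cacc} and \eqref{cacc0}.}
Choose such a function $\chi$, equal to $1$ on $B_R$ and to $0$ outside $B_{2R}$, with $0\le\chi\le1$ and $|\nabla\chi|\le2/R$. We omit the argument $2R$ of $\Lambda$, $\theta$, and $W_\xi$, and set
\[
M:=\big\|\chi(|\nabla w|+|j|)\big\|_{s,2R},\qquad\Ec^2:=\fint_{B_{2R}}\chi^2\tilde a\big(\one_{U^c}|\nabla w|^2+\one_U|\nabla v|^2\big).
\]
On $U^c$ we have $j=\tilde a\nabla w+(e^h-1)q_\xi$. On each $D\in\mathcal D$ we may use \eqref{cut}, since $\chi$ is constant there. As $\tilde a+\tilde a^{-1}\le Y(1+\psi)$ outside $S$, H\"older's inequality gives
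\begin{equation}\label{M1}
M\lesssim\Lambda^{1/2}\Ec+|\xi|\theta .
\end{equation}
Next, $\tilde a|\nabla w|^2=\nabla w\cdot j-(e^h-1)q_\xi\cdot\nabla w$ on $U^c$, while \eqref{cut} gives
\[
\int_D\tilde a|\nabla v|^2=\int_D(\nabla w+\nabla u_\xi)\cdot(j+q_\xi).
\]
Since $j$ is divergence-free, $\int\chi^2\nabla w\cdot j=-2\int\chi(w-c)\nabla\chi\cdot j$ for all $c$. Hence
\begin{equation}\label{M2}
\Ec^2\lesssim M(W_\xi+|\xi|\theta)+|\xi|^2\theta^2 .
\end{equation}
Inserting \eqref{M2} into \eqref{M1} and using Young's inequality yields \eqref{cacc}. The same two estimates with $\xi=0$ yield \eqref{cacc0}.

\step2{Proof of \eqref{comm}.}
Write $e_i=\nabla u_i-\nabla\phi_i$ and $\bar ae_i=q_i-\nabla\cdot\sigma_i$. Integrating by parts, and using $\nabla\cdot j=0$ and the skew-symmetry of $\sigma_i$, we find
\begin{equation}\label{ident}
\int g\cdot(j-\bar a\nabla w)=\int g_i\nabla u_i\cdot(j-a\nabla w)+\int\phi_i\nabla g_i\cdot j-\int\sigma_{ikl}\,\partial_kw\,\partial_lg_i .
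\end{equation}
We may subtract its average from $\Phi$, so the last two terms are $O(\omega(R)E_\xi(R))$. On $U^c$ we have $j-a\nabla w=(e^h-1)a(\nabla u_\xi+\nabla w)$. Therefore, both on $U$ and on $U^c$,
\[
\big|\nabla u_i\cdot(j-a\nabla w)-\one_{U^c}(e^h-1)q_i\cdot\nabla u_\xi\big|\le\psi Z(|\nabla w|+|j|).
\]
H\"older's inequality gives \eqref{comm} and the bound on its second integral.

\step3{Proof of \eqref{moser}.}
Choose $4R=R_0>R_1>\dots>2R$ with $|\mathcal R\cap(R_{l+1},R_l)|=2^{-l-1}R$, and radial cut-offs $\chi_l$ for $B_{R_{l+1}}$ in $B_{R_l}$ with $|\nabla\chi_l|\le2^{l+1}R^{-1}\one_{U^c}$. For $t\ge1$, the function $f:=|v-c|^t$ is a subsolution, so that $\int\tilde a|\nabla(\chi_lf)|^2\le\int\tilde a|\nabla\chi_l|^2f^2$. Apply Lemma~\ref{lem:cut} to $\chi_lf$, with $J=0$, and Sobolev's inequality to the resulting function. With H\"older's inequality, this gives
\[
\|\one_{B_{R_{l+1}}\setminus U}f\|_{s^*,4R}\lesssim R\,\|\one_{S^c}\nabla(\chi_lf)\|_{s,4R}\lesssim2^l\Lambda(4R)\|\one_{B_{R_l}\setminus U}f\|_{s',4R}.
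\]
Iterating with $t=(s^*/s')^l$, we obtain $\sup_{B_{2R}\setminus U}|v-c|\lesssim\Lambda(4R)^C\|\hat v-c\|_{s',4R}$. The maximum principle in a ball $B_r$ with $r\in\mathcal R\cap(R,2R)$ extends this bound to all of $B_R$.
\end{proof}

\section{Control of correctors}\label{sec:corr}

\subsection{General strategy}

Set $b:=d$ in case (A) and $b:=\min\{\beta,d\}$ in case (B). For $1\le r\le R$ and $\e>0$, we have $(r/R)^d\le\pi(r)/\pi(R)\lesssim_\e(r/R)^{b-\e}$. We call $(m,n,\kappa)$ \emph{admissible} if
\[
\E[Z^m]<\infty,\qquad n>2d,\qquad\frac1k:=\frac1{s'}-\frac1m>0,\qquad0<\kappa<\min\Big\{1,\frac bk\Big\}.
\]
Appendix~\ref{app} shows that $\E[Z^m]<\infty$ for some $m>2$, so admissible triples exist. The first proposition concerns typical realizations.

\begin{prop}\label{prop:alg}
If $(m,n,\kappa)$ is admissible, then $\sup_{R\ge1}R^\kappa\omega(R)<\infty$ almost surely.
\end{prop}

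By this result and the ergodic theorem, we can fix $C_0$ such that
\[
A_0:=\Big\{\sup_{R>0}\big(\|Z\|_{m,R}+\|Y\|_{n,R}\big)+\sup_{R\ge1}R^\kappa\omega(R)\le C_0\Big\}
\]
has probability at least $\frac9{10}$. Set $Q:=\max\{k,n\}$. The second proposition says that the effect of a shift of cost $I(T)$ decays above the scale $T$.

\begin{prop}\label{prop:stab}
Let $(m,n,\kappa)$ be admissible, $G\in A_0$, $T\ge2$, and $\|h\|_H^2\le c_QI(T)$. Take $S$ from Lemma~\ref{lem:cover}, and set $\tau(R):=(T/R)^\kappa$. In the notation of Section~\ref{sec:det},
\begin{align}
&\Lambda(R)\lesssim1,\qquad\theta(R)+\omega(R)\lesssim\tau(R)&&\text{for }R\ge T,\label{small}\\
&E_\xi(r)\lesssim E_\xi(R)+|\xi|\tau(r)&&\text{for }T\le r\le R\le L.\label{lip}
\end{align}
If $v=\tilde u_e$ with $|e|=1$, then
\begin{equation}\label{stab}
E_e(R)\lesssim\tau(R),\qquad\osc_{B_R}\tilde u_e\lesssim R\qquad\text{for }R\ge T.
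\end{equation}
\end{prop}

With any admissible triple, this implies Theorem~\ref{th:mv} and the following pointwise bound.

\begin{prop}\label{prop:point}
Let $X(x):=\sup_{B_1(x)}\sum_i(|\nabla u_i|+|q_i|)$ and $N:=(d-1)(1+\frac2\gamma)$. For all $T\ge2$, we have $\Pm[X(0)>CT^N]\le Ce^{-I(T)/C}$.
\end{prop}

In particular, $Z$ has moments of all orders, and every positive $\kappa<\min\{1,b/2\}$ belongs to an admissible triple. A second use of Proposition~\ref{prop:stab} then gives Theorem~\ref{th:main}.

\subsection{Proof of Proposition~\ref{prop:alg}}

In this proof, $\|\cdot\|$ is the norm of $L^{s'}(\Pm)$. Set
\[
\bar\omega(R):=\|\omega(R)\|,\qquad\Theta(R):=\sup_{|e|=1}\sup_{g\in\mathcal G_R}\Big\|\int g\cdot\Xi_e\Big\| .
\]
Since admissibility is an open condition on $\kappa$, it suffices to prove $\bar\omega(R)\lesssim R^{-\kappa}$ for dyadic $R\ge1$.

\step1{From commutators to correctors.}
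By \eqref{corr},
\begin{equation}\label{helm}
-\nabla\cdot\bar a\nabla\phi_i=\nabla\cdot\Xi_i,\qquad-\Delta\sigma_{ikl}=\partial_k(\Xi_i+\bar a\nabla\phi_i)_l-\partial_l(\Xi_i+\bar a\nabla\phi_i)_k .
\end{equation}
Apply interior Calder\'on--Zygmund estimates on $B_L$ to these equations and to their convolutions with a test function $f$, and let $L\to\infty$. By the ergodic theorem and $\omega(L)\to0$, we get $\|\nabla\Phi\|\lesssim1$ and $\|f*\nabla\Phi\|\lesssim\|f*\Xi\|$.

Write $\eta_{1/2}-\eta=\nabla\cdot K$ with $K\in C_c^\infty(B_1)^d$. Then $\|\Phi*(\eta_{r/2}-\eta_r)\|\lesssim r\Theta(r)$. We also have $\|\Phi-\Phi*\eta\|\lesssim1$ and $\|\nabla\Phi*\eta_R\|\lesssim\Theta(R)$. Telescoping gives a bound on $\|\Phi(x)-\Phi(0)\|$ for $|x|\le R$, and hence
\begin{equation}\label{omTh}
\bar\omega(R)\lesssim\frac1R+\sum_{1\le r\le R}\frac rR\,\Theta(r).
\end{equation}
Since $\E[\Xi]=0$ and $\mathcal G_1$ is precompact in $L^1$, the mean ergodic theorem gives $\Theta(R)\to0$. Thus $\bar\omega$ is bounded on $[1,\infty)$ and tends to $0$.

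\step2{Proof that $\Theta(R)\lesssim R^{-\kappa}+\bar\omega(2R)^2$ for $R\ge2$.}
Let $F:=\int g\cdot\Xi_e$ with $g\in\mathcal G_R$. By Markov's inequality, the event
\[
A:=\big\{\|Z\|_{m,2R}+\|Y\|_{n,2R}\le C,\ \ \omega(2R)\le C\bar\omega(2R)\big\}
\]
has probability at least $\frac34$ for large $C$. Let $G\in A$ and $\|h\|_H^2\le p:=C_1\log R$. We apply Lemma~\ref{lem:one} with $S=\emptyset$, $v=\tilde u_e$, and $\xi=e$, so that $w=\tilde\phi_e-\phi_e$ and $j-\bar a\nabla w=\tilde\Xi_e-\Xi_e$.

For $l\ge2$ we have $\psi^l\le h^2e^{l|h|}$, so \eqref{hL2} gives $\|\psi\|_{l,2R}^l\lesssim R^{\e-b}$ for every $\e>0$. By H\"older's inequality, $\Lambda(2R)\lesssim1$ and $\theta(2R)\lesssim R^{-\kappa}$. Now \eqref{cacc} and \eqref{comm} yield
\[
|F(\tilde G)-F(G)|\lesssim R^{-\kappa}+\big(R^{-\kappa}+\bar\omega(2R)\big)\big(R^{-\kappa}+\bar\omega(2R)+\tilde\omega(2R)\big).
\]
The right-hand side depends only on $\tilde G$, and its norm is $\lesssim R^{-\kappa}+\bar\omega(2R)^2$. By Lemma~\ref{lem:borell}, it bounds $|F(\tilde G)-\med F|$ outside an event of probability $4R^{-C_1/4}$. Since $\E[|F|^m]\lesssim1$, that event contributes $\lesssim R^{-1}$ to $\|F-\med F\|$ if $C_1=4k$. Finally, $\|F\|\le2\|F-\med F\|$ because $\E[F]=0$.

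\step3{Conclusion.}
A partition of unity and stationarity give $\Theta(4r)\lesssim\Theta(r)$. By \eqref{omTh} and Step~2,
\[
R^\kappa\bar\omega(R)\le C+C\Big(\max_{1\le r\le R/2}r^\kappa\bar\omega(r)\Big)\sum_{1\le r\le R/2}\Big(\frac rR\Big)^{1-\kappa}\bar\omega(r),
\]
where $r$ is dyadic. The sum tends to $0$ as $R\to\infty$, so $R^\kappa\bar\omega(R)$ is bounded by induction.\qed

\subsection{Proof of Proposition~\ref{prop:stab}}

For $R\ge T$ and $2\le l\le Q$, Lemma~\ref{lem:cover}, the bound $|U|\lesssim T^d$, and \eqref{hL2} give
\[
\|\psi\|_{l,R}^l\lesssim\|h\|_{2,R}^2+(T/R)^d\lesssim\pi(T)/\pi(R)\lesssim\tau(R)^k .
\]
Taking $l=n$ and $l=k$ proves \eqref{small}.

\step1{One-step improvement.}
We claim that there are $\lambda\ge8$ and $C_1\ge1$ such that, for $8\lambda T\le R\le L$ and every $\xi$, some $\xi'$ satisfies
\begin{equation}\label{onestep}
\begin{aligned}
E_{\xi'}(R/\lambda)&\le\tfrac12E_\xi(R)+C_1\tau(R)\big(|\xi|+E_\xi(R)\big),\\
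|\xi'-\xi|&\le C_1\big(E_\xi(R)+\tau(R)|\xi|\big).
\end{aligned}
\end{equation}
Let $0<\e<\frac14$, and write $w_\e:=w*\eta_{\e R}$, $E:=E_\xi(R)$, and $\delta:=\tau(R)(|\xi|+E)$. For $x\in B_{R/2}$, apply \eqref{comm} to a multiple of $\nabla\eta_{\e R}(x-\cdot)$. This field is a gradient, so $j$ drops out, and we get $R|\nabla\cdot\bar a\nabla w_\e|\le C_\e\delta$ in $B_{R/2}$. Interior regularity for constant coefficients gives
\[
|\nabla w_\e(0)|+R^{1/2}[\nabla w_\e]_{C^{1/2}(B_{R/4})}\le CE+C_\e\delta .
\]
Moreover, $|w-w_\e|\lesssim(|\cdot|^{1-d}\one_{B_{\e R}})*|\nabla w|$, so Young's inequality gives $\|w-w_\e\|_{s',R/2}\lesssim\e^{1-2d/n}RE$. With $\xi':=\xi+\nabla w_\e(0)$, we have
\[
\hat v-u_{\xi'}=(w-w_\e)+\big(w_\e-\nabla w_\e(0)\cdot x\big)-\phi_{\xi'-\xi}.
\]
Estimating these three terms on $B_{2R/\lambda}$ and using \eqref{cacc} and \eqref{small}, we find
\[
E_{\xi'}(R/\lambda)\le C\big(\lambda^{d+1}\e^{1-2d/n}+\lambda^{-1/2}\big)E+C_{\e,\lambda}\,\delta .
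\]
We obtain \eqref{onestep} by choosing first $\lambda$ large and then $\e$ small.

\step2{Iteration.}
Start from $\xi_0:=\xi$ and apply \eqref{onestep} at the radii $R_l:=\lambda^{-l}R$ as long as $R_l\ge8\lambda T$. Write $E_l:=E_{\xi_l}(R_l)$ and $N_l:=|\xi_l|+2C_1E_l$. Then $N_{l+1}\le(1+C\tau(R_l))N_l$. The numbers $\tau(R_l)\le1$ form a geometric sequence, so $N_l\lesssim N_0$. Summing the inequalities \eqref{onestep}, we deduce
\[
|\xi_l-\xi|+\sum_{i\le l}E_i\lesssim E_\xi(R)+|\xi|\tau(R_l).
\]
Since $E_\xi(R_l)\le E_l+C|\xi_l-\xi|$, this proves \eqref{lip} for $r=R_l$. Every $r\in[T,R]$ satisfies $r\le R_l\le8\lambda r$ for one of these radii, so \eqref{lip} holds in general.

\step3{Application to the corrector.}
Let $v=\tilde u_e$. Both $\phi_e$ and $\tilde\phi_e$ are sublinear and $\hat v-v$ is bounded, so $W_e(R)\to0$ as $R\to\infty$. By \eqref{cacc}, $E_e(R)\to0$, and \eqref{lip} gives the first part of \eqref{stab}. Consequently $W_0(R)\lesssim E_e(R)+\|Z\|_{s,R}\lesssim1$ for $R\ge T$, and \eqref{moser} gives the second part.\qed

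\subsection{Proofs of Theorem~\ref{th:mv} and Proposition~\ref{prop:point}}

By Lemma~\ref{lem:borell}, every $\tilde G$ outside an event of probability $Ce^{-I(T)/C}$ can be written as $G+h$, with $G$ and $h$ as in Proposition~\ref{prop:stab}. We argue for such a $\tilde G$.

\step1{Mean-value property.}
We may assume $R\ge64r$. With $L=R/2$, \eqref{cacc0} and \eqref{lip} give
\[
\fint_{B_{8r}}\tilde a|\nabla v|^2\lesssim E_0(16r)^2\lesssim E_0(R/4)^2\lesssim\fint_{B_R}\tilde a|\nabla v|^2 .
\]
This proves Theorem~\ref{th:mv}. Combined with \eqref{cacc0} for $h=0$, it also recovers the Liouville property of \cite{BFO} that we use below: almost surely, an entire $a$-harmonic function with $\inf_c\|v-c\|_{s',R}=o(R)$ is constant.

\step2{Pointwise bounds.}
After discarding an event of probability $Ce^{-T^2/C}$, we have $\tilde\ell^{-1}\le T^{2/\gamma}$. Let $v=\tilde u_e$. By \eqref{schauder} and \eqref{stab}, $|\nabla v|\lesssim T/\tilde\ell\le T^N$ on $B_1$.

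We turn to the flux. By \eqref{stab}, $\int_{B_{16T}\setminus U}|\tilde q_e|\lesssim T^d$, so there is $r\in(8T,16T)$ with $\int_{\partial B_r}|\tilde q_e|\lesssim T^{d-1}$. For a ball $B\subset B_2$, test the equation in $B_r$ with $\min\{(v-\inf_Bv)_+,\osc_Bv\}$. This gives
\begin{equation}\label{current}
\int_B\tilde a|\nabla v|^2\lesssim T^{d-1}\osc_Bv .
\end{equation}
Fix $x\in B_1$ and set $\delta(y):=\tilde\ell-|y-x|$. Let $M$ be the maximum of $\delta^{d-1}|\nabla v|$ over $B_{\tilde\ell}(x)$. We may assume that it is positive, and attained at $y$. On $B:=B_{\delta(y)/2}(y)$ we have $\osc_Bv\lesssim\delta(y)^{2-d}M$. By \eqref{schauder} and \eqref{current},
\[
\tilde a(x)\,\delta(y)^{2-d}M^2=\tilde a(x)\,\delta(y)^d|\nabla v(y)|^2\lesssim T^{d-1}\delta(y)^{2-d}M .
\]
Hence $|\tilde q_e(x)|\le\tilde\ell^{1-d}\tilde a(x)M\lesssim(T/\tilde\ell)^{d-1}\le T^N$.\qed

\subsection{Proof of Theorem~\ref{th:main}}

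Choose an admissible triple with $2\kappa>1$ if $b>1$, and with $2\kappa=b/2$ if $b\le1$. Fix $x$, and set $L:=1+|x|$ and $\mu:=\mu(|x|)$. Let $\Psi$ be either $\phi_i$ or $\sigma_{ikl}$, let $e:=e_i$, and let $F:=\Psi(x)-\Psi(0)$. Note that $\E[F]=0$.

\step1{Decomposition into scales.}
Let $\zeta$ be a radial Schwartz function whose Fourier transform is compactly supported and equal to $1$ near $0$. The Fourier transform of $\zeta-\zeta_2$ is supported in an annulus. By \eqref{helm}, there is therefore a Schwartz field $K$ such that
\[
\Psi*(\zeta_R-\zeta_{2R})(y)=R\int K_R(\cdot-y)\cdot\Xi_e .
\]
For $\Psi=\phi_i$, the field $K=\nabla(\nabla\cdot\bar a\nabla)^{-1}(\zeta-\zeta_2)$ is a gradient. Let $T\ge2$ be dyadic. By sublinearity of $\Psi$,
\begin{equation}\label{LP}
F=(\Psi-\Psi*\zeta_T)(x)-(\Psi-\Psi*\zeta_T)(0)+\sum_{R\ge T}R\int\big(K_R(\cdot-x)-K_R\big)\cdot\Xi_e .
\end{equation}
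For $R<L$ we treat the two kernels separately, with centers $x$ and $0$. For $R\ge L$ we write their difference as $\frac LRK'_R$. Here $K'$ stays in a bounded set of Schwartz fields, and is a gradient if $K$ is.

\step2{The typical event.}
Set $\Gamma:=\sum_{R\ge1}\min\{R,L\}R^{-d}\one_{B_R}$. Since $\E[Z^4]<\infty$,
\begin{multline*}
\E\Big[\iint|\Cc(y-z)|\,(\Gamma Z^2)(y)\,(\Gamma Z^2)(z)\,dydz\Big]\lesssim\sum_{1\le r\le R}\frac{\min\{r,L\}\min\{R,L\}}{\pi(R)}\\
\lesssim\sum_{1\le R\le L}\frac{R^2}{\pi(R)}+\sum_{R>L}\frac{L^2\log(2R/L)}{\pi(R)}\lesssim\mu^2 .
\end{multline*}
By Markov's inequality and \eqref{dual}, there is an event $A_1\subset A_0$ of probability at least $\frac78$ on which
\begin{equation}\label{linear}
\sum_{R\ge1}\min\{R,L\}\fint_{B_R}|h|Z^2\lesssim\mu\|h\|_H\qquad\text{for all }h\in H.
\end{equation}
The event $A:=\{G\in A_1,\ G(x+\cdot)\in A_1\}$ has probability at least $\frac34$.

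\step3{Effect of a shift on $\phi$.}
Let $G\in A$ and $\|h\|_H^2\le c_QI(T)$, and use Proposition~\ref{prop:stab} with $v=\tilde u_e$ and $\xi=e$. We write the estimates with center $0$; they also hold with center $x$. We have
\[
\tilde\Xi_e-\Xi_e=\Upsilon+(\tilde q_e-\hat J),\qquad\Upsilon:=j-\bar a\nabla w+\bar a\nabla(\hat v-v).
\]
We claim that for $R\ge T$ and $g\in\mathcal G_R$,
\begin{equation}\label{ups}
\Big|\int g\cdot\Upsilon\Big|\lesssim D_R:=\fint_{B_R}|h|Z^2+\tau(R)^2 .
\end{equation}
Indeed, the right-hand side of \eqref{comm} is $\lesssim\tau(R)^2$ by \eqref{small} and \eqref{stab}. In the second integral of \eqref{comm}, the set $\{|h|<1\}$ contributes $\lesssim\fint_{B_R}|h|Z^2$. By Lemma~\ref{lem:cover}, the rest contributes at most a constant times
\[
\|\one_{\{|h|\ge1\}\setminus S}\,e^{|h|}\|_{\frac k2,R}\|Z\|_{m,R}^2\lesssim(T/R)^{2d/k}\le\tau(R)^2 .
\]
Finally, $|\hat v-v|\lesssim R\one_U$ in $B_R$ by \eqref{stab}. After an integration by parts, the last term of $\Upsilon$ thus contributes $\lesssim(T/R)^d\le\tau(R)^2$. This proves \eqref{ups}.

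By a dyadic partition of unity, $K_R=\sum_{R'\ge R}(R/R')^2g^{R'}$ with $g^{R'}\in C\mathcal G_{R'}$, and likewise for $K'_R$. The contribution of $\Upsilon$ to the variation of the sum in \eqref{LP} is therefore controlled by
\begin{equation}\label{total}
\sum_{R\ge T}\min\{R,L\}D_R\lesssim\sqrt{I(T)}\,\mu+\sum_{R\ge T}\min\{R,L\}\Big(\frac TR\Big)^{2\kappa}\lesssim\sqrt{I(T)}\,\mu+T .
\end{equation}
The first inequality is \eqref{linear}. For the second, the sum is $\lesssim T$ if $2\kappa>1$, and it is $\lesssim T^{\beta/2}L^{1-\beta/2}\sim\sqrt{I(T)}\,\mu$ if $b=\beta\le1$.

Now let $\Psi=\phi_i$. The field $\tilde q_e-\hat J$ is divergence-free and compactly supported, so it vanishes against gradients. By \eqref{stab}, applied to $h$ and to $0$, the first two terms of \eqref{LP} are $O(T)$ for both $\tilde G$ and $G$. Hence
\begin{equation}\label{shift}
|F(\tilde G)-F(G)|\lesssim\sqrt{I(T)}\,\mu+T .
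\end{equation}

\step4{Conclusion for $\phi$.}
By \eqref{shift} and Lemma~\ref{lem:borell}, for all dyadic $T\ge2$,
\[
\Pm\big[|F-\med F|>C(\sqrt{I(T)}\,\mu+T)\big]\le Ce^{-I(T)/C}.
\]
In particular $|\med F|\le\E|F-\med F|\lesssim\mu$, so the median can be dropped. By \eqref{stab} and stationarity, $\osc_{B_1(x)}\phi\lesssim T$ outside an event of probability $Ce^{-I(T)/C}$. We may thus replace $|F-\med F|$ by $\sup_{B_1(x)}|\phi|$. Given $t$, take the largest dyadic $T\ge2$ with $C(\sqrt{I(T)}\,\mu+T)<t$; if there is none, \eqref{main} is trivial. Since $I$ is doubling, $I(T)\gtrsim\min\{t^2/\mu^2,I(t)\}$, and \eqref{main} follows.

\step5{The flux corrector.}
If $d=2$, the field $a^{-1}(\nabla\sigma_{i12}+(\bar ae_i)^\perp)=(\nabla u_i)^\perp$ is divergence-free. By the Liouville property, $\sigma_{i12}$ is the corrector of $e^{-G}$ in the direction $(\bar ae_i)^\perp$. As $-G$ and $G$ have the same law, \eqref{main} holds for $\sigma$.

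Let $d\ge3$ and $\Psi=\sigma_{ikl}$. By Proposition~\ref{prop:point} and a union bound over unit balls, outside an event of probability $Ce^{-I(T)/C}$ we have $\tilde X(y)\lesssim T^N(1+|y|/T)^{1/2}$ for all $y$, and the same with center $x$. For such $\tilde G$, the first two terms of \eqref{LP} are $O(T^{N+1})$, because $(\Psi-\Psi*\zeta_T)(0)=\sum_{R<T}R\int K_R\cdot\Xi_e$, with $R\in2^{\mathbb Z}$. For $G\in A$ they are $O(T)$. Moreover, for $R\ge T$,
\[
\fint_{B_R}|\tilde q_e-\hat J|\le\fint_{B_R}\one_U\big(|\tilde q_e|+Z+|j|\big)\lesssim T^N\Big(\frac TR\Big)^{d-\frac12}+\theta(R)^2+\theta(R)E_e(R).
\]
Adding this to $D_R$ in \eqref{total} gives \eqref{shift} with $T^{N+1}$ in place of the last term $T$. As in Step~4, we obtain the claimed tail for $\sigma(x)$, with the rate $I(t^{1/(N+1)})$. Finally, interior regularity for \eqref{corr} gives $\osc_{B_1}\sigma\lesssim\fint_{B_2}|\sigma|+\sup_{B_2}|q|$. Both terms have stretched exponential moments, and stationarity allows us to take the supremum over $B_1(x)$.\qed

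\subsection{Proof of Theorem~\ref{th:av}}

Let $\Psi$, $e$, and $\zeta$ be as above. By \eqref{helm}, the integral $\int g*(\zeta_{1/L}-\zeta_L)\cdot\nabla\Psi$ equals $\int g'\cdot\Xi_e$ for a Schwartz field $g'$ with $\|g'\|_{L^2}\lesssim1$. It converges to $\int g\cdot\nabla\Psi$ as $L\to\infty$. By approximation and Fatou's lemma, it therefore suffices to treat $F:=\int g\cdot\Xi_e$ with $g\in C_c^\infty(\R^d)^d$ and $\|g\|_{L^2}=1$.

\step1{Representation formula.}
Let $z$ be the finite-energy (Lax--Milgram) solution of $-\nabla\cdot a\nabla z=\nabla\cdot(a-\bar a)g$. We claim that
\begin{equation}\label{rep}
F(\tilde G)-F(G)=\lim_{R\to\infty}\int\chi^R(g+\nabla z)\cdot(\tilde a-a)\nabla\tilde u_e ,
\end{equation}
where $\chi^R$ is a standard cut-off for $B_R$ in $B_{2R}$. In this step only, constants may depend on $g$, $G$, and $h$.

Let $z'$ be the finite-energy solution of $-\nabla\cdot a\nabla z'=\nabla\cdot(\one_{B_R^c}a\nabla z)$, which is $a$-harmonic in $B_R$. For large $R$, Theorem~\ref{th:mv} and the energy estimate for $z'$ give
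\[
\int_{B_R^c}a|\nabla z|^2=\int(a-\bar a)g\cdot\nabla z'\lesssim R^{-d/2}\Big(\int_{B_R^c}a|\nabla z|^2\Big)^{1/2}.
\]
So the $L^s$ averages of $\nabla z$ and $a\nabla z$ over $B_{2R}\setminus B_R$ are $O(R^{-d})$. Take $S=\emptyset$, $v=\tilde u_e$, and $\xi=e$, so that $j-a\nabla w=(\tilde a-a)\nabla\tilde u_e$. Test the equation for $z$ with $\chi^R(w-c)$, and $\nabla\cdot j=0$ with $\chi^R(z-c')$. By the Poincar\'e--Sobolev inequality on the annulus, the integral in \eqref{rep} differs from $F(\tilde G)-F(G)$ by $O(E_e(2R))$. This tends to $0$ by \eqref{cacc}, since $h$ vanishes at infinity and $w$ is sublinear.

\step2{Concentration.}
By the annealed Meyers estimate \cite[Theorem~1.5]{CGQ}, in case (A) there is $p_0>2$ such that finite-energy solutions of $-\nabla\cdot a\nabla z=\nabla\cdot f$ satisfy
\[
\int\E\Big[\Big(\int_{B_1(y)}a|\nabla z|^2\Big)^{\frac{p_0}2}\Big]^{\frac2{p_0}}dy\lesssim\int\E\Big[\Big(\int_{B_1(y)}a^{-1}|f|^2\Big)^{p_0}\Big]^{\frac1{p_0}}dy .
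\]
Fix $2<p_1<p_0$, and set $V(y):=\|Y(|g|+|\nabla z|)\|_{L^2(B_1(y))}$ and $\rho(y):=\E[V(y)^{p_1}]^{2/p_1}+e^{-|y|}$. Since $\sup_{B_1}Y$ has all moments, $\int\rho\lesssim1$. The event $A:=\{\int V^{p_1}\rho^{1-p_1/2}\le C\}$ thus has probability at least $\frac34$ for large $C$.

We have $|\tilde a-a|\le|h|(a+\tilde a)$, and $\|h\|_{L^2}\lesssim\|h\|_H$ by \eqref{hL2}. For $G\in A$, \eqref{rep} and H\"older's inequality give, with $\frac1l:=\frac12-\frac1{p_1}$,
\[
|F(\tilde G)-F(G)|\lesssim\|h\|_H\Big(\int V^2\tilde X^2\Big)^{\frac12}\lesssim\|h\|_H\Big(\int\rho\,\tilde X^l\Big)^{\frac1l}.
\]
As $\rho$ is deterministic, the last factor has stretched exponential moments by Proposition~\ref{prop:point} and Minkowski's inequality. We conclude with Lemma~\ref{lem:borell} and $\E[F]=0$.\qed

\section{Lower bounds}\label{sec:low}

\subsection{Proof of Theorem~\ref{th:low}(i) and (ii)}

By Proposition~\ref{prop:point} and a union bound, there is $K<\infty$ such that, for large $R$,
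\begin{equation}\label{polyflux}
\Pm\Big[\sup_{B_{2R}}|q_e|>R^K\Big]\le e^{-R^2}.
\end{equation}

\step1{The cost of a wire.}
If $|q_e|\le R^K$ and $G\ge(K+1)\log R$ on the segment $[0,Re]$, then $|\nabla u_e|\le1/R$ there, and hence $|\phi_e(Re)+R|\le1$. Let $h\in H$ satisfy $h\ge1$ on this segment. With probability at least $\frac12$, we have $|G|\le\log R$ on the segment. Applying \eqref{CM} to the shift $(K+2)(\log R)h$, we obtain
\begin{equation}\label{wire}
\Pm\big[|\phi_e(Re)|\ge R/2\big]\ge\tfrac14\exp\big(-C\|h\|_H^2\log^2R\big)-e^{-R^2}.
\end{equation}

\step2{Proof of (i).}
The integral $\int\Cc(x)|x|^{1-d}dx$ converges absolutely. It is positive, because $|x|^{1-d}$ is a positive mixture of Gaussians and $\Cc\not\equiv0$ is positive definite. In polar coordinates, this gives a direction $e$ for which $t\mapsto\Cc(te)$ is integrable with integral $c_0>0$. For large $R$, the function $h:=\frac2{c_0}\int_{-R}^{2R}\Cc(\cdot-te)\,dt$ is at least $1$ on $[0,Re]$, and $\|h\|_H^2\lesssim R$. Now (i) follows from \eqref{wire}.

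\step3{Proof of (ii).}
Choose $R_l\ge2^l$ with $\tilde I(R_l)\ge l^3R_l^\alpha\log^2R_l$. Writing $x=(x_1,x')$, set
\[
\Cc:=\sum_{l\ge1}l^{-2}R_l^{-\alpha}f_l,\qquad f_l(x):=\exp\big(-R_l^{-2}x_1^2-R_l^{\alpha/\gamma}|x'|^2\big).
\]
This is a covariance function. It is integrable because $1-\alpha-\frac{(d-1)\alpha}{2\gamma}=0$, and $\Cc(0)-\Cc(x)\lesssim|x|^{2\gamma}$ because $1-f_l(x)\le R_l^\alpha|x|^{2\gamma}$. The function $f_l$ has squared norm $l^2R_l^\alpha$ in the Cameron--Martin space of the $l$-th summand, hence $\|f_l\|_H^2\le l^2R_l^\alpha$. We conclude by \eqref{wire} with $h=3f_l$ and $R=R_l$.\qed

\subsection{Proof of Theorem~\ref{th:low}(iii)}

Let $e$ be a unit eigenvector of $\bar a$, let $0<\e<1$, and set $h:=\e R^\beta(\Cc*\eta_R)(\cdot-4Re)$. Then $\|h\|_H^2\lesssim R^\beta$. As $R\to\infty$, $h(R\,\cdot)$ converges uniformly on $B_2$ to $\e h_0$, where $h_0:=(|\cdot|^{-\beta}*\eta)(\cdot-4e)$ satisfies $\bar ae\cdot\nabla h_0>0$ on $B_1$.

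We use Lemma~\ref{lem:one} with $S=\emptyset$, $v=\tilde u_e$, $\xi=e$, and $g=(\nabla\eta)_R$. By the ergodic theorem,
\[
\int(e^h-1)g_i\,q_i\cdot\nabla u_e\ \longrightarrow\ -\e\int\eta\,e^{\e h_0}\,\bar ae\cdot\nabla h_0\le-c\,\e .
\]
Moreover, with probability tending to $1$, we have $\Lambda(2R)\lesssim1$, $\theta(2R)\lesssim\e$, and $\omega(2R)\le\e^2$. Suppose that in addition $\sup_{B_{2R}}|\tilde\phi|\le\e^2R$. Then $W_e(2R)\lesssim\e^2$, and $E_e(R)\lesssim\e$ by \eqref{cacc}. Since $g$ is a gradient, $|\int g\cdot(j-\bar a\nabla w)|\lesssim W_e(2R)$. So \eqref{comm} gives $\e\lesssim\e^2$, which is false for a small fixed $\e$. Therefore $\sup_{B_{2R}}|\tilde\phi|>\e^2R$ with probability tending to $1$, and \eqref{CM} gives the claim.\qed

\subsection{Proof of Theorem~\ref{th:low}(iv)}

We show that a wire of length $R$ carries a current of order almost $R^2$. Let $\e>0$ be small, let $e=e_1$, and set $h:=C_1\log R\int_{-1}^{R+1}\Cc(\cdot-te)\,dt$. Then $h\ge0$, $\|h\|_H^2\lesssim R\log^2R$, and $h$ is supported within a bounded distance of $[0,Re]$. For suitable $C_1$ and $c$, we have $h\ge(K+2)\log R$ on the cylinder $V:=[0,R]\times\{|x'|\le c\}$, with $K$ as in \eqref{polyflux}. By Theorem~\ref{th:main}, \eqref{CM}, and \eqref{polyflux}, with probability tending to $1$,
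\[
Y+|\Phi|\le R^\e\quad\text{and}\quad|\tilde q_e|\le R^K\qquad\text{on }B_{2R}.
\]
Set $w:=\tilde u_e-u_e$, $j:=\tilde q_e-q_e$, and $f:=(\tilde a-a)\nabla\tilde u_e=j-a\nabla w$.

On $V$ we have $|\nabla\tilde u_e|\le1/R$, so $w+x_1$ has oscillation $O(R^\e)$ there. We use the bound $|w-\fint_{B_{2R}}w|\lesssim|\cdot|^{1-d}*(\one_{B_{2R}}|\nabla w|)$ and the Cauchy--Schwarz inequality to get
\[
R^4\lesssim\Big(\int_V\Big|w-\fint_{B_{2R}}w\Big|\Big)^2\lesssim\iint_{V\times V}\frac{dxdy}{|x-y|^{d-2}}\int_{B_{2R}}|\nabla w|^2\lesssim R\log R\int_{B_{2R}}|\nabla w|^2 .
\]
Thus $\Ec:=\int_{\R^d}a|\nabla w|^2\gtrsim R^{3-2\e}$.

By the Liouville property, $w$ is, up to a constant, the finite-energy solution of $-\nabla\cdot a\nabla w=\nabla\cdot f$. Since $f\cdot\nabla\tilde u_e\ge0$, we get $\Ec=-\int f\cdot\nabla w\le\int f\cdot\nabla u_e$. Let $\chi$ be a smooth cut-off, equal to $1$ on the support of $h$ and supported within distance $1$ of it, with $|\nabla\chi|\lesssim1$. Where $\nabla\chi\ne0$ we have $j=a\nabla w$, so \eqref{ident} with $g=\chi e$ gives
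\[
\int\chi\,e\cdot j\ge\Ec-CR^{2\e}\int_{\operatorname{supp}\chi}|\nabla w|\ge\Ec-CR^{\frac12+3\e}\Ec^{\frac12}\gtrsim R^{3-2\e}.
\]
Since $j=\nabla\cdot(\tilde\sigma_1-\sigma_1)$, the left-hand side is $\lesssim R\,(R^\e+\sup_{B_{2R}}|\tilde\sigma|)$. Hence $\sup_{B_{2R}}|\tilde\sigma|\ge R^{2-3\e}$ with probability tending to $1$, and \eqref{CM} gives the claim.\qed

\appendix
\section{Higher integrability of the corrector gradient}\label{app}

We prove that $\E[Z^m]<\infty$ for some $m>2$. We use the following deterministic Meyers estimate from \cite[Section~2.1, estimate~(2.4)]{CGQ}, which does not involve the covariance. Let $r_\diamond\ge1$ be a $\frac18$-Lipschitz function such that $\fint_{B_r(x)}Y^{d+1}\le K$ for all $x$ and all $r\ge r_\diamond(x)$. There are $t>1$ and $C$, depending only on $d$ and $K$, such that every entire $a$-harmonic function $u$ satisfies
\begin{equation}\label{meyers}
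\|f_\diamond\|_{t,R}\le C\|f_\diamond\|_{1,2R}\quad\text{for all }R>0,\qquad f_\diamond(x):=\fint_{B_{r_\diamond(x)}(x)}a|\nabla u|^2 .
\end{equation}

\step1{Construction of $r_\diamond$.}
Let $F_R:=\fint_{B_R}Y^{d+1}$. Its derivative with respect to $G$ satisfies
\[
\|DF_R\|_H^2\lesssim\fint_{B_R}\fint_{B_R}|\Cc(x-y)|\,Y(x)^{d+1}Y(y)^{d+1}dxdy .
\]
The Gaussian Poincar\'e inequality in $L^p$ therefore gives $\E[|F_R-\E F_R|^p]\lesssim_p\pi(R)^{-p/2}$ for all $p\ge2$. Let $r_0(x)\ge1$ be the smallest dyadic number such that $\fint_{B_R(x)}Y^{d+1}\le2\E[Y^{d+1}]$ for all dyadic $R\ge r_0(x)$. By a union bound, $r_0(x)$ has moments of all orders.

The field $r_\diamond(x):=\inf_y(r_0(y)+\frac18|x-y|)$ is stationary and $\frac18$-Lipschitz, and $1\le r_\diamond\le r_0$. If $r\ge r_\diamond(x)$, there is $y$ with $r_0(y)\le2r$ and $|x-y|\le16r$. Since $B_r(x)\subset B_{17r}(y)$, the required bound on averages holds with a deterministic $K$.

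\step2{Conclusion.}
Take $u=u_i$ in \eqref{meyers}. Since $r_\diamond(y)\sim r_\diamond(x)$ whenever $|x-y|\le r_\diamond(x)$, Fubini's theorem gives $\|f_\diamond\|_{1,2R}\lesssim\fint_{B_{4R}}a|\nabla u_i|^2$ for large $R$. Letting $R\to\infty$, the ergodic theorem yields $\E[f_\diamond^t]<\infty$. By \eqref{schauder}, $a(0)|\nabla u_i(0)|^2\lesssim(r_\diamond(0)/\ell)^df_\diamond(0)$. As $r_\diamond$, $\ell^{-1}$, and $Y$ have all moments, H\"older's inequality gives $\E[Z^m]<\infty$ for all $m<2t$.\qed

\end{document}
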